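\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{expos}[lemma]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bR}{\bar{\mathcal R}}
\newcommand{\cV}{\mathcal V}
\newcommand{\X}{\mathcal X^*}
\newcommand{\mr}{\mathrm}
\newcommand{\m}{\mathbf m}

\begin{document}
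\title{\bf Integral Chow rings of quasi-split algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the integral Chow ring of every quasi-split geometrically almost simple group and of every simply connected quasi-split semisimple group. Ananyevskiy and Geldhauser treated the first class with coefficients in a field. More generally, we present the Chow ring of any retract rational quasi-split reductive group in terms of its root datum and the Galois action. For all other quasi-split reductive groups we show that no presentation independent of the base field exists.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group with a maximal torus and a Borel subgroup $T\le B$. Grothendieck \cite{Gro58} showed that $\CH^*(G)$ is the quotient of $\CH^*(G/B)$ by the first Chern classes of the characters of $T$. For simple groups this quotient was computed modulo every prime by Kac \cite{Kac85}. Integral answers are due to Marlin \cite{Ma74} for $\mr{SO}_n$, $\mr{Spin}_n$, $\mr G_2$ and $\mr F_4$, and to Kaji--Nakagawa \cite{KN} and Duan--Zhao \cite{DZ} for the simply connected groups of type $\mr E$. The adjoint groups of types $\mr A$, $\mr C$ and $\mr E$ are treated in \cite{Du,DZ}.

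Grothendieck's description fails for non-split quasi-split groups. Building on work of Geldhauser and Zhykhovich \cite{GZ}, Ananyevskiy and Geldhauser \cite[Theorem~1]{AG} computed $\CH^*(G)\otimes\FF$ for quasi-split $G$ under two assumptions: $\FF$ is a field, and $G$ is geometrically almost simple. Their answer turns out to be independent of the base field. In this article we remove the first assumption, and we find exactly how far the second can be relaxed without losing this independence.

We begin with the integral answer. For $l\mid n$ put $\delta_i:=\gcd\bigl(l,\binom n1,\dots,\binom ni\bigr)$. Let $h(n,d)$ be the least power of $2$ such that $d\cdot h(n,d)>n$. In the presentations below $\deg t=\deg e=1$, $\deg b=2$ and $\deg y_d=d$.

\begin{mainthm}\label{thm:A}
Let $G$ be a quasi-split geometrically almost simple group over a field $k$.
\begin{enumerate}
\item If $G$ has type $\mr A_{n-1}$ and $\pi_1(G)$ has order $l$, then $\CH^*(G)\cong\Z[t]/(\delta_it^i: i\ge1)$.
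\item Suppose that $G$ has type ${}^2\mr A_{n-1}$, $n\ge3$, and $\pi_1(G)$ has order $l$. Then
\[
\CH^*(G)\cong
\begin{cases}
\Z[b,y_d]/(\delta_{2j}b^j,\ 2y_d,\ y_d^2),& l\text{ odd},\\
\Z[e,b,y_d]/(2e,\ e^2-m^2b,\ \delta_{2j}b^j,\ 2y_d,\ y_d^2),& l=2m,
\end{cases}
\]
where $j\ge1$ and $d$ runs over the odd integers with $3\le d\le n$.
\item If $G$ is adjoint of type $\mr D_n$ with $n\ge5$ odd, then
\[
\CH^*(G)\cong\Z[y_1,y_d]/\bigl(4y_1,\ 2y_1^2,\ y_1^{h(n-1,1)},\ 2y_d,\ y_d^{h(n-1,d)}\bigr),\qquad d\text{ odd},\ 3\le d<n.
\]
\item If $G$ is adjoint of type ${}^2\mr D_n$ with $n\ge 6$ and $n\equiv2\pmod4$, then
\[
\CH^*(G)\cong\Z[e,b,y_d]/\bigl(2e,\ e^2-2b,\ 2b^2,\ b^{h(n,2)},\ 2y_d,\ y_d^{h(n,d)},\ e\,y_{n/2}^2\bigr),
\]
where $d$ is odd and $3\le d<n$. In particular, $\CH^2(G)\cong\Z/4$.
\item In all other cases $\CH^{>0}(G)$ has squarefree exponent. Thus
\[
\CH^*(G)\cong\Z\oplus\bigoplus_p\CH^{>0}(G)\otimes\FF_p
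\]
as a ring, where the summands annihilate each other and are given by \cite[Theorem~1]{AG}.
\end{enumerate}
\end{mainthm}

The split groups are included to make the list complete; most of them are covered by the articles cited above. To our knowledge the integral rings of the non-split groups have not been determined before.

To pass to other groups we need an equivariant way of imposing relations. Let a finite group $\Gamma$ act on a commutative graded ring $A$. Let $f=(f_\nu)_{\nu\in\Sigma}$ be a family of homogeneous elements indexed by a finite $\Gamma$-set, with $\gamma f_\nu=f_{\gamma\nu}$. For $I\subseteq\Sigma$ let $\Gamma_I$ be its setwise stabilizer and put $f_I:=\prod_{\nu\in I}f_\nu$. Define the ring
\[
Q_\Gamma(A,f):=A^\Gamma/J_\Gamma(f),\qquad
J_\Gamma(f):=\sum_{\emptyset\ne I\subseteq\Sigma}\tr_{\Gamma_I}^\Gamma\bigl(f_I\cdot A^{\Gamma_I}\bigr),
\]
where $\tr_H^\Gamma(a)=\sum_{\gamma\in\Gamma/H}\gamma a$. Such combinations of additive and multiplicative transfers are familiar from Tambara's work \cite{Ta93}.

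Now let $G$ be a quasi-split reductive group split by a finite Galois extension $K/k$ with group $\Gamma$. Choose a flasque resolution (see \ref{rec:flasque})
\begin{equation}\label{eq:flasque}
0\to\X(T)\to\Z[\Sigma]\to M\to0,
\end{equation}
and write $\bar\nu\in M$ for the image of $\nu\in\Sigma$. The weight lattice $\Lambda=\CH^1((G/B)_K)$ is a permutation module and $M$ is flasque. Hence the natural map $\X(T)\to\Lambda$ extends to an equivariant map $\lambda\colon\Z[\Sigma]\to\Lambda$. Put
\[
A:=\CH^*((G/B)_K)\otimes\Sym^*M,\qquad f_\nu:=\lambda(\nu)\otimes1-1\otimes\bar\nu .
\]
By a theorem of Saltman, $G$ is retract rational if and only if $M$ is \emph{invertible}, that is, a direct summand of a permutation module.

\begin{mainthm}\label{thm:B}
Let $G$ be a quasi-split reductive group over a field $k$.
\begin{enumerate}
\item If $M$ is invertible, then for every field extension $F/k$ one has
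\[
\CH^*(G_F)\cong Q_H(A,f),\qquad H:=\Gal(KF/F)\le\Gamma .
\]
In particular, $\CH^*(G_F)$ is a finitely generated abelian group, and as a ring it depends only on the based root datum with the action of $H$.
\item If $M$ is not invertible, then there is a prime $p$ dividing $|\Gamma|$ such that the groups $\CH^*(G_F)\otimes\FF_p$ have arbitrarily large cardinality as $F$ runs over the extensions of $k$.
\end{enumerate}
\end{mainthm}

Part (1) applies with $M=0$ to all simply connected and all adjoint groups. It also applies whenever the Sylow subgroups of $\Gamma$ are cyclic, hence to all geometrically almost simple groups and to \emph{all} reductive groups over finite fields. Part (2) occurs already for an almost $\Q$-simple group (Example~\ref{ex:wang}). So the independence of the field observed in \cite{AG} is lost if the word ``geometrically'' is omitted.

For simply connected groups the flag variety can be eliminated from the answer. To each connected component $s$ of the Dynkin diagram we attach its own set of variables and relations according to Table~\ref{tab}. Let $\Omega_s$ be the set of end vertices of $s$ that are moved by some automorphism of $s$. A \emph{single} relation is taken once, and a \emph{repeated} relation is taken once for every vertex in $\Omega_s$. Let $\cP$ be the polynomial ring over $\Z$ in all the variables and let $g$ be the family of all the relations. The group $\Gamma$ acts on the diagram, and thereby permutes the variables and the indices of $g$.

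\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\caption{Variables and relations; $n'$ is the odd part of $n$}\label{tab}
\smallskip
\begin{tabular}{l|l|l|l}
type & variables & single relations & repeated relations\\\hline
$\mr A_{n-1}$ & $y_d$, $d$ odd, $3\le d\le n$ & none & $y_d$\\
$\mr B_n$ & $y_d$, $d$ odd, $3\le d\le n$ & $2y_d,\ y_d^{h(n,d)}$ & none\\
$\mr C_n$ & none & none & none\\
$\mr D_n$, $n\ge5$ & $y_d$, $d$ odd, $3\le d\le n$ & $2y_d,\ y_d^{h(n,d)}$ & $y_{n'}^{n/n'}$ if $n'>1$\\
$\mr D_4$ & $y_3,y_4$ & $2y_3,\ y_3^2$ & $y_4$\\\hline
$\mr G_2$ & $y_3$ & $2y_3,\ y_3^2$ & none\\
$\mr F_4$ & $y_3,y_4$ & $2y_3,\ y_3^2,\ 3y_4,\ y_4^3$ & none\\
$\mr E_6$ & $y_3,y_4,y_5,y_9$ & $2y_3,\ y_3^2,\ 3y_4,\ y_4^3$ & $y_5,\ y_9$\\
$\mr E_7$ & $y_3,y_4,y_5,y_9$ & $2y_3,2y_5,2y_9,3y_4,\ y_3^2,y_5^2,y_9^2,y_4^3$ & none\\
$\mr E_8$ & $y_3,y_4,y_5,y_6,y_9,y_{10},y_{15}$ & $2y_3,2y_5,2y_9,2y_{15},3y_4,3y_{10},5y_6,$ & none\\
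 & & $y_3^8,y_5^4,y_9^2,y_{15}^2,y_4^3,y_{10}^3,y_6^5$ &
\end{tabular}
\end{table}

\begin{mainthm}\label{thm:C}
Let $G$ be a simply connected quasi-split semisimple group over a field $k$. Then $\CH^*(G)\cong Q_\Gamma(\cP,g)$. Explicitly, write $g_I=a_I\m_I$ with an integer $a_I$ and a monomial $\m_I$. Then
\[
\CH^*(G)\cong\bigoplus_{\m}\bigl(\Z/o(\m)\bigr)\cdot[\m],\qquad
o(\m):=\gcd\bigl\{a_I\cdot[\Gamma_\m:\Gamma_\m\cap\Gamma_I]\ :\ I\ne\emptyset,\ \m_I\mid\m\bigr\}.
\]
Here $\m$ runs over representatives of the $\Gamma$-orbits of monomials, $\Gamma_\m$ is the stabilizer of $\m$, and $o(1)=0$. The orbit sums $[\m]$ are multiplied as in $\cP^\Gamma$.
\end{mainthm}

\textbf{Outline of the proof.} The flasque resolution turns $G$, up to homotopy, into a torsor under a quasi-trivial torus over $G/B\times BS$, where $\X(S)=M$. The Chow ring of such a torsor is given by a theorem of Sala \cite{Sal22}. If $M$ is invertible, then all the rings involved satisfy Galois descent, which gives Theorem~\ref{thm:B}(1). For Theorem~\ref{thm:B}(2) we adapt the decomposition of the diagonal in the form used by Totaro \cite{To16}, and pair the resulting zero-cycle with the flasque torsor of Colliot-Th\'el\`ene and Sansuc \cite{CS77}. In that case we do not compute $\CH^*(G)$; we only reduce it to $S$-equivariant Chow rings (Proposition~\ref{prop:general}).

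Theorems~\ref{thm:A} and~\ref{thm:C} take the mod $p$ rings of \cite{Kac85,AG} as input. If $[K:k]=2$, then $2\,\CH^*(G)$ consists of transfers from $K$, and we compute these transfers integrally, type by type. For Theorem~\ref{thm:C} we show that Table~\ref{tab} describes a simple group over all subfields of $K$ at once. Presentations with this property are stable under products and Weil restrictions.

\medskip
\textbf{Notation.} Reductive groups are connected, and \emph{simple} means geometrically almost simple. Type $\mr D_n$ has $n\ge4$. The characteristic of $k$ is arbitrary. We write $\X(T)$ for the character lattice, $U$ for the unipotent radical of $B$, $v_p$ for the $p$-adic valuation, and $A^+$ for the part of positive degree of a graded ring $A$. The pushforward along $X_L\to X$ is denoted by $\tr_{L/k}$. The results that we quote are stated in Appendix~\ref{sec:app}.

\section{Chow ring of a quasi-split reductive group}

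This part contains the proof of Theorem~\ref{thm:B}. We denote by $1\to S\to P\to T\to1$ the sequence of tori dual to \eqref{eq:flasque}, and put $k_I:=K^{\Gamma_I}$ for $I\subseteq\Sigma$.

\subsection{Torsors under quasi-trivial tori}

The following lemma is a form of \cite[Theorem~3.1]{Sal22}; a conormed version is in \cite[Section~2.3]{AG}. We include the short proof.

\begin{lemma}\label{lem:torsor}
Let $E\to X$ be a $P$-torsor over a smooth variety. Let $\cV_I$ be the associated vector bundle over $X_{k_I}$ with the set of weights $I\subseteq\Sigma$. Then $\CH^*(X)\to\CH^*(E)$ is surjective with kernel
\[
\sum_{I\ne\emptyset}\tr_{k_I/k}\bigl(c_{|I|}(\cV_I)\cdot\CH^*(X_{k_I})\bigr).
\]
\end{lemma}
\begin{proof}
Over $K$ the bundle $\cV:=\cV_\Sigma$ is a sum of line bundles indexed by $\Sigma$, and $E\subseteq\cV$ is the open subset where no coordinate vanishes. For $I\neq\emptyset$ consider the finite morphism
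\[
\iota_I\colon\cV_{\Sigma\setminus I}\hookrightarrow\cV_{k_I}\to\cV .
\]
It is an immersion on the open subset where no coordinate from $\Sigma\setminus I$ vanishes. Indeed, over $K$ this restriction is the inclusion of the disjoint strata whose sets of vanishing coordinates are $\gamma I$, $\gamma\in\Gamma/\Gamma_I$.

The images of these immersions cover $\cV\setminus E$. Hence every prime cycle on $\cV\setminus E$ is the birational image of a prime cycle on some $\cV_{\Sigma\setminus I}$. By localization, $\CH^*(E)$ is the quotient of $\CH^*(\cV)$ by the images of the maps $(\iota_I)_*$. Homotopy invariance identifies $(\iota_I)_*$ with $a\mapsto\tr_{k_I/k}(c_{|I|}(\cV_I)\cdot a)$.
\end{proof}

\subsection{Chow ring of $G$ via a flasque resolution}

In this section we apply Lemma~\ref{lem:torsor} to the equivariant Chow rings of \cite{EG98}. Put $X:=G/B$, with the trivial action of $S$. Let $\tilde G$ be the simply connected cover of the derived group of $G$, with its maximal torus $\tilde T$. The map $\lambda$ is dual to a lift $\tilde T\to P$ of $\tilde T\to T$. Let $E\to X$ be the $P$-torsor induced from the $\tilde T$-torsor $\tilde G/U\to X$. The subgroup $S\le P$ acts on $E$, so the bundles $\cV_I$ are $S$-equivariant.

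\begin{proposition}\label{prop:general}
For every quasi-split reductive group $G$ one has
\[
\CH^*(G)\cong\CH^*_S(X)\Big/\sum_{I\ne\emptyset}\tr_{k_I/k}\bigl(c_{|I|}(\cV_I)\cdot\CH_S^*(X_{k_I})\bigr).
\]
The image of $c_{|I|}(\cV_I)$ in $\CH_S^*(X_K)=A$ is $f_I$.
\end{proposition}
\begin{proof}
The $T$-torsor $G/U\to X$ is also induced from $\tilde G/U\to X$, so $E/S\cong G/U$. The unipotent group $U$ is split, so $\CH^*(G)\cong\CH^*(G/U)$.

Fix $N$ and choose an $S$-torsor $W\to Y$, where $W$ is open in a representation of $S$ and its complement has codimension greater than $N$. The variety $E':=(E\times W)/S$ is open in a vector bundle over $G/U$, with complement of the same codimension. Thus $\CH^i(E')\cong\CH^i(G)$ for $i\le N$.

On the other hand, $E'\to X\times Y$ is a $P$-torsor, namely the difference of $E$ and the $P$-torsor induced from $W$. Its line bundle of weight $\nu$ therefore has class $f_\nu$. Apply Lemma~\ref{lem:torsor} to $E'$ and let $N$ grow.
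\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
The hypothesis is preserved by base change, so we may assume $F=k$. We claim that for every $H\le\Gamma$ the map
\[
\CH^*_S(X_{K^H})\to\CH^*_S(X_K)^H=A^H
\]
is bijective. The torus $S$ is a direct factor of a torus $P'=\prod_iR_{L_i/k}\mathbb G_m$ with $L_i\subseteq K$, so this map is a retract of the analogous map for $P'$. The space $BP'$ is approximated by $Y=\prod_iR_{L_i/k}\mathbb P^N$. Since $X\times Y$ is a flag variety of the quasi-split group $G\times\prod_iR_{L_i/k}\mr{GL}_{N+1}$, the claim follows from \ref{rec:flag}.

Under these bijections $\tr_{k_I/k}$ becomes $\tr_{\Gamma_I}^\Gamma$. Proposition~\ref{prop:general} now gives $\CH^*(G)\cong Q_\Gamma(A,f)$. This group is finitely generated, because each $A^i$ is finitely generated and $\CH^i(G)=0$ for $i>\dim G$.
\end{proof}

Note that for $M=0$ the isomorphism is induced by the pullback along $G\to G/B$.

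\subsection{Dependence on the base field}

In this section we show that a bound on the size of the groups $\CH^*(G_F)\otimes\FF_p$ forces $M$ to be invertible.

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Put $C(-):=\CH_*(-)\otimes\Z/|\Gamma|$. Suppose that the conclusion fails. Then there is a cardinal $\kappa$ with $|C(G_F)|\le\kappa$ for all $F/k$. By \ref{rec:pac} we may replace $k$ by a perfect pseudo algebraically closed field linearly disjoint from $K$. This changes neither $\Gamma$ nor $M$.

\emph{Step 1. If $L/k$ is finite and $Y$ is a geometrically integral $L$-variety, then $C(G_L)\to C(G_{L(Y)})$ is surjective.}
Take $\alpha\in C(G_{L(Y)})$. After shrinking $Y$ we may assume that $Y$ is smooth and that $\alpha$ extends to $G\times Y$. Take more than $\kappa$ copies of $Y$, and let $F$ be the union of the function fields of their finite products over $L$. Two of the pullbacks of $\alpha$ coincide in $C(G_F)$. Hence for some $r\ge2$ and some dense open $V\subseteq Y^r$ the pullbacks along the first two projections coincide on $G\times V$.

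Choose a point $(v_1,\dots,v_r)\in V(L)$ and pull this equality back along $v\mapsto(v,v_2,\dots,v_r)$. At the generic point of $Y$ we find that $\alpha$ is the image of its fibre $\alpha(v_2)\in C(G_L)$.

\emph{Step 2. For every $k$-variety $Z$ the group $C(Z\times G)$ is generated by the classes $\tr_{L/k}(a\times\beta)$ with $L/k$ finite, $a\in C(Z_L)$ and $\beta\in C(G_L)$.}
We use induction on $\dim Z$, and we may assume that $Z$ is integral. Let $L$ be the algebraic closure of $k$ in $k(Z)$. The normalization $Z'$ of $Z$ is a geometrically integral $L$-variety. Let $a$ be the class of its image in $Z_L$. Given $\alpha\in C(Z\times G)$, Step 1 provides $\beta\in C(G_L)$ with the same image in $C(G_{k(Z)})$. Then $\alpha-\tr_{L/k}(a\times\beta)$ vanishes over the generic point of $Z$. By localization it comes from $Z''\times G$ for a proper closed subset $Z''\subset Z$, and the induction hypothesis applies.

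\emph{Step 3.} By \ref{rec:flasque} there is a smooth projective compactification $Z$ of $T$, and the class of $P\to T$ extends to $\xi\in H^1(Z,S)$. The projection of the big cell $U^-\times T\times U\subseteq G$ onto $T$ defines a point $\eta\in Z(F)$, where $F:=k(G)$. Apply Step 2 to the closure of the graph of this projection, and restrict to the generic point of $G$. We find that $[\eta]\in\CH_0(Z_F)$ is congruent modulo $|\Gamma|$ to a class defined over $k$. The group $H^1(F,S)$ is killed by $|\Gamma|$. Evaluating $\xi$ on zero-cycles, we get $\xi(\eta)=c_F$ for some $c\in H^1(k,S)$.

This equality holds over a dense open subset of the big cell. The field $k$ is infinite and $U^-\times P\times U$ is rational, so this subset contains a $k$-point whose $T$-component lifts to $P(k)$. Specializing at this point gives $c=0$. Thus the generic fibre of $P\to T$ has a point over $F$. Since $F$ is purely transcendental over $k(T)$, it has a point over $k(T)$ as well. So $T$ is retract rational, and $M$ is invertible by \ref{rec:flasque}. This is a contradiction.
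\end{proof}

\begin{example}\label{ex:wang}
We use the classical Grunwald--Wang class. Let $K=\Q(\zeta_8)$ and $G=R_{K/\Q}(\mr{SL}_8)/\mu$, where $\mu\cong\Z/8$ is generated by the central $\Q$-point $\zeta_8$. This group is quasi-split and almost $\Q$-simple. The lattice $\Lambda$ is free over $\Z[\Gamma]$, so $H^2(H,\X(T))\cong H^1(H,\mu_8(K))$ for all $H\le\Gamma$.

The number $16=(\sqrt2)^8=(\sqrt{-2})^8=(1+\sqrt{-1})^8$ is not an eighth power in $\Q$. It therefore defines a non-zero class in $H^2(\Gamma,\X(T))$ that vanishes on all cyclic subgroups. The group $H^2(\Gamma,\Z[\Sigma])$ is a sum of character groups of subgroups of $\Gamma$, so it has no such non-zero class. Hence $H^1(\Gamma,M)\ne0$ and $M$ is not invertible. All proper subgroups of $\Gamma$ are cyclic, so Theorem~\ref{thm:B} shows that $\CH^*(G_F)\otimes\FF_2$ becomes arbitrarily large for fields $F$ linearly disjoint from $K$.
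\end{example}

\section{Integral Chow ring of a quasi-split simple group}\label{sec:simple}

In this part $G$ is simple and $K$ is its minimal splitting field. Put
\[
\cA:=\CH^*((G/B)_K),\qquad \cR:=\CH^*(G),\qquad\bR:=\CH^*(G_K).
\]
We have the pullbacks $\phi\colon\cA^\Gamma=\CH^*(G/B)\to\cR$ and $\bar\phi\colon\cA\to\bR$, the restriction $\res\colon\cR\to\bR$, and the transfer $\tr\colon\bR\to\cR$. They satisfy $\tr\circ\res=[K:k]$. The ideal $\bR^+$ is finite, so $\cR^+$ is torsion, and it is finite by Theorem~\ref{thm:B}(1). Its primary components annihilate each other. Thus it suffices to prove Theorem~\ref{thm:A} after localizing at each prime.

\subsection{Split groups}

The following lemma passes from the simply connected group to most of its quotients.

\begin{lemma}\label{lem:split}
Let $G$ be split, and let $p$ be a prime that kills the $p$-primary part of $\X(\pi_1(G))$. Then $p\,\cR^+_{(p)}=0$.
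\end{lemma}
\begin{proof}
Localize at $p$. We have $p\cR^1=0$, and $\cR/(\cR^1)$ is the Chow ring of the simply connected cover. Hence $p\cR^+\subseteq(\cR^+)^2$ by \ref{rec:split}. Choose homogeneous lifts $e_i\in\cR$ of the generators in Kac's presentation \ref{rec:split}. They generate $\cR$ by Nakayama's lemma.

Suppose that $d>0$ is minimal with $p\cR^d\ne0$. The decomposable elements of degree $d$ are killed by $p$, so $pe_j\ne0$ for some $e_j$ of degree $d$. In particular, $p\nmid d$. Write $pe_j$ as a homogeneous polynomial in the $e_i$ without linear terms. This polynomial vanishes in $\cR/p$, so it has the form $p\psi+\sum_i\psi_ie_i^{p^{k_i}}$, where $\psi$ has no linear terms. The term $p\psi$ is zero in $\cR$. Each power $e_i^{p^{k_i}}$ that occurs has degree divisible by $p$, hence smaller than $d$. It lies in $p\cR$, so it is zero as well. Thus $pe_j=0$, a contradiction.
\end{proof}

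\begin{proposition}\label{prop:split}
Theorem~\ref{thm:A} holds for split groups.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:split} leaves only the groups in (1) and (3). We use the presentations \ref{rec:AD}. In case (1) the lattice $\X(T)$ is spanned by the $x_i-x_j$ and $lx_1$. Hence $\cR=\Z[t]/\bigl(lt,\binom nit^i\bigr)$, as claimed.

In case (3) we have to impose $x_i=t$ for all $i$ and $2t=0$. Since $n$ is odd, $2z_1=nt=t$. Hence $4z_1=0$ and $t^2=0$. The remaining relations become $2z_i=0$ for $i\ge2$ and $z_i^2=z_{2i}$ for $i\ge1$. Eliminating the $z_i$ with even $i$ gives (3).
\end{proof}

\subsection{Groups of type ${}^2\mr A_{n-1}$}

In this section and the next two, $\Gamma=\{1,\tau\}$. Then $\tr\bar\phi(a)=\phi(a+\tau a)$ for $a\in\cA$, and $2\cR\subseteq\tr\bR$. We begin with a lemma that applies to all three types.

\begin{lemma}\label{lem:norm}
If $\chi\in\X(T)^\Gamma$, then $\phi(\chi)=0$. If $a,a'\in\cA$ satisfy $\bar\phi(a)=\bar\phi(a')$, then $\phi(a\cdot\tau a)=\phi(a'\cdot\tau a')$.
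\end{lemma}
\begin{proof}
The bundle on $G/B$ associated with a representation of $T$ becomes trivial on $G$. This gives the first claim. Applied to the representation with weights $\chi,\tau\chi$, it also gives $\phi(\chi\cdot\tau\chi)=0$ for every $\chi\in\X(T)$. For the second claim we may assume by \ref{rec:flag} that $a'=a+\chi c$ with $c\in\cA$. Then
\[
a'\cdot\tau a'-a\cdot\tau a=(1+\tau)(\chi c\cdot\tau a)+(\chi\cdot\tau\chi)(c\cdot\tau c),
\]
and $\phi$ kills both terms.
\end{proof}

We will recognize presentations by the following consequence of Nakayama's lemma.
\begin{itemize}
\item[$(*)$] A homomorphism $\cR_0\to\cR_1$ of finitely generated $\Z_{(2)}$-modules is bijective if it is bijective modulo $2$ and injective on $2\cR_0$.
\end{itemize}

\begin{proposition}\label{prop:A}
Theorem~\ref{thm:A}(2) holds.
\end{proposition}
\begin{proof}
We have $\bR=\Z[t]/(\delta_it^i)$ and $\tau t=-t$. At an odd prime $\cR=\bR^\Gamma$ is the subring generated by $t^2$, in agreement with the statement. From now on we localize at $2$. If $l$ is odd, then $\bR^+=0$, so $2\cR^+=0$ and the claim follows from \ref{rec:AG}(a).

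Let $l=2m$, so that $n$ is even. Put $b:=\phi(x_1x_n)$, and let $e$ be the generator of $\cR^1\cong\Z/2$. Then $\res b=t^2$ and $\res e=mt$. Lemma~\ref{lem:norm} gives $\tr t=\phi(x_1-x_n)=0$. By the projection formula,
\[
\tr t^{2j}=2b^j,\qquad\tr t^{2j+1}=0,\qquad lb=\tr(mt^2)=e\cdot\tr t=0 .
\]
In particular, $2\cR=2\Z_{(2)}[b]$.

Consider the relation $\sigma_{2j}(x_1,\dots,x_n)=0$, whose monomials are permuted by $\tau$. A fixed monomial is a product of $j$ factors $x_ix_{n+1-i}=-x_i\cdot\tau x_i$, so $\phi$ sends it to $b^j$ by Lemma~\ref{lem:norm}. The sum over a free orbit is sent to $\tr t^{2j}=2b^j$. Therefore $\binom n{2j}b^j=0$. For odd $i$ one has $v_2\binom ni\ge v_2(n)\ge v_2(l)$, so we conclude that $\delta_{2j}b^j=0$. Since $\res b^j=t^{2j}$, it follows that
\begin{equation}\label{eq:inj}
\res\text{ is injective on }\Z_{(2)}[b],\text{ and in particular on }2\cR .
\end{equation}

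Let $\cR_0$ be the ring in the statement. The integer $\delta_i$ is odd exactly when $i\ge2^{v_2(n)}$, so $\cR_0/2\cong\cR/2$ by \ref{rec:AG}(a). If $m$ is odd, then $2b=0$. In this case both $\cR_0^+$ and $\cR^+$ are killed by $2$, and we are done.

Let $m$ be even. Then $\delta_2$ is even, so $t^2\notin2\bR$ and $b\notin2\cR$. The components of $\cR/2$ of degrees $1$ and $2$ are one-dimensional. Hence $e$ and $b$ lift the first two generators in \ref{rec:AG}(a). Choose lifts $y_d$ of the other generators. Then $2y_d=0$, because $2\cR$ is concentrated in even degrees.

The elements $e^2$ and $y_d^2$ lie in $2\cR$, and we claim that their restrictions vanish. Indeed, $\res e^2=m^2t^2=0$ since $l\mid m^2$. Write $\res y_d=ct^d$, so that $2ct^d=0$. If $c$ is even, then $c^2t^{2d}=0$. If $c$ is odd, then $2t^d=0$, so $\res y_d^2\in2\bR^{2d}=0$. By \eqref{eq:inj} we get $y_d^2=0$ and $e^2=0=m^2b$.

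We have obtained a homomorphism $\cR_0\to\cR$ that is bijective modulo $2$. It is injective on $2\cR_0$, because this group is spanned by the elements $2b^j$ and the annihilator of $t^{2j}$ is $(\delta_{2j})$. Now apply $(*)$.
\end{proof}

\subsection{Groups of type ${}^2\mr D_n$}\label{sec:D}

In this section we work with integral lifts of the mod $2$ invariants used in \cite[Section~3.1]{AG}. In the notation of \ref{rec:AD} put
\[
c_i:=\sigma_i(x_1,\dots,x_{n-1}),\qquad w_i:=z_i-z_1c_{i-1}\quad(i\ge2).
\]
Note that $w_i=0$ for $i>n$. The ring $\cA$ is torsion free, $2z_i=c_i+x_nc_{i-1}$ and $z_2=z_1^2$. This gives
\begin{equation}\label{eq:D}
z_i+\tau z_i=c_i,\qquad2w_i=c_i-c_1c_{i-1},\qquad z_1^2=c_1z_1+w_2,\qquad x_n^2=c_1^2+4w_2 .
\end{equation}
In particular, the $w_i$ are invariant. Put $\bar w_i:=\phi(w_i)$ and $b:=\bar w_2$.

The roots $x_i\pm x_j$ with $i<j<n$ are invariant. By Lemma~\ref{lem:norm} the classes $\phi(x_i)$, $i<n$, are all equal to one class $e$, and $2e=0$. Hence
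\begin{equation}\label{eq:2w}
2\bar w_i=\left(\tbinom{n-1}i-(n-1)\tbinom{n-1}{i-1}\right)e^i,\qquad4\bar w_i=0 .
\end{equation}
Let $\cA'$ be the subring generated by $x_1,\dots,x_{n-1}$ and the $w_i$, and put $\cR':=\phi(\cA')$. Since $x_n=2z_1-c_1$, the formulae \eqref{eq:D} show that $\cA=\cA'+\cA'z_1$. Thus
\begin{equation}\label{eq:trD}
2\cR\subseteq\tr\bR=2\cR'+(n-1)e\,\cR' .
\end{equation}

\begin{proposition}\label{prop:D}
If $G$ is adjoint and $n\equiv2\pmod4$, then $\cR$ is given by Theorem~\ref{thm:A}(4). Otherwise $2\cR^+=0$.
\end{proposition}
\begin{proof}
The ring $\bR$ has no odd torsion, so neither has $\cR$. If $G$ is not adjoint, then $x_1\in\X(T)$ and $e=0$. If $G$ is adjoint and $n$ is odd, then Lemma~\ref{lem:norm} applied to the root $x_{n-1}+x_n$ gives
\[
e^2=\phi(x_n^2)=(n-1)^2e^2+4b=0 .
\]
In both cases \eqref{eq:2w} and \eqref{eq:trD} yield $2\cR^+=0$.

Now let $G$ be adjoint and $n$ even. Then \eqref{eq:2w} reads $2\bar w_i=\binom nie^i$. Put $y_d:=\bar w_d$ for odd $d$ with $3\le d<n$. Since $\binom nd$ is even, $2y_d=0$.

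We claim that $e$, $b$ and the $y_d$ generate $\cR$. The class $e$ generates $\cR^1\cong\Z/2$, as $x_1\notin\X(T)$. The homomorphism
\[
\cR/2\to\bR/(2,\res e)=\FF_2[z_1,z_3,\dots,z_{n-1}]/\bigl(z_d^{h(n-1,d)}\bigr)
\]
sends $e,b,y_d$ to $0,z_1^2,z_d$. Hence $b$ and the $y_d$ are indecomposable in $\cR/2$, and the claim follows from \ref{rec:AG}(c). If $4\mid n$, then $2b=\binom n2e^2=0$, so $2\cR^+=0$.

It remains to treat $n\equiv2\pmod4$. Here $2b=e^2$ and $e^3=2be=0$. Apply $\tr\bar\phi$ to the relation $z_1^4-2z_1z_3+z_4=0$. The last two terms give zero, because $\bar\phi(2z_1)=n\res e=0$ and $\phi(c_4)\in\Z e^4=0$. By \eqref{eq:D} we have $(1+\tau)(z_1^4)=c_1^4+4c_1^2w_2+2w_2^2$, so $2b^2=0$.

Thus $2\cR^+$ is spanned by $2b$. In particular, the relations of \ref{rec:AG}(c) of degree greater than $2$ hold for any homogeneous lifts of the generators. Replace the $y_d$ by such lifts. Since the components of $\cR/2$ of degrees $1$ and $2$ are one-dimensional, $e$ and $b$ lift the other two generators. We obtain a homomorphism from the ring $\cR_0$ of Theorem~\ref{thm:A}(4) to $\cR$ that is bijective modulo $2$. The group $2\cR_0^+$ is spanned by $2b$ and has order at most $2$. By $(*)$ it suffices to show that $2b\ne0$ in $\cR$.

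We use Theorem~\ref{thm:B}(1), with $\Sigma$ the set of simple roots. Regard $w_2=z_1^2-c_1z_1$ as an element of $\Sym^*\Lambda=\Z[x_1,\dots,x_{n-1},z_1]$. This ring is free with basis $1,z_1$ over its ring of invariants $\mathcal B=\Z[x_1,\dots,x_{n-1},w_2]$. By \ref{rec:AD},
\[
\cA^2=\Sym^2\Lambda/\Z q,\qquad q:=2w_2-c_2+c_1^2\in\mathcal B .
\]
Since $H^1(\Gamma,\Z q)=0$, we get $(\cA^2)^\Gamma=\mathcal B^2/\Z q$. Put $\alpha:=x_{n-1}+x_n$. By the definition of $J_\Gamma$, the group $\cR^2$ is the degree $2$ part of the quotient of $\mathcal B$ by the elements
\begin{gather*}
q,\qquad x_i-x_{i+1}\ \ (i\le n-2),\qquad(1+\tau)\alpha=2x_{n-1},\\
(1+\tau)(\alpha z_1)=x_{n-1}c_1+x_n^2,\qquad\alpha\cdot\tau\alpha=x_{n-1}^2-x_n^2 .
\end{gather*}
Consider the homomorphism $\mathcal B\to\Z[e,b]/(2e,e^2-2b)$ given by $x_i\mapsto e$ and $w_2\mapsto b$. It sends $c_1$ to $e$ and $x_n^2$ to $e^2$. It sends $c_2$ to $0$, since $\binom{n-1}2$ is even. So it kills all the listed elements. In its target $b$ has order $4$, and hence $2b\ne0$ in $\cR$.
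\end{proof}

\subsection{Groups of type ${}^2\mr E_6$}

The first half of the next proof is an integral version of the argument in \cite[Section~3.3]{AG}. The second half is needed for Theorem~\ref{thm:C}.

\begin{proposition}\label{prop:E}
After localization at $2$ one has $2\cR^+=0$, and $\res\colon\cR\to\bR$ is surjective.
\end{proposition}
\begin{proof}
After localization $\bR^1=0$. By \ref{rec:split}, $\bR^+\cong\Z/2$ is generated by $\bar\phi(Z_{542})$, and hence also by its conjugate $\bar\phi(Z_{342})$. Chevalley's formula \ref{rec:flag} gives
\begin{gather*}
\varpi_2Z_{42}=Z_{342}+Z_{542},\qquad
\varpi_2Z_{34}=Z_{234}+Z_{342},\qquad\varpi_4Z_{34}=Z_{134}+Z_{234}+Z_{534},\\
\varpi_3Z_{13}=Z_{413},\qquad\varpi_4Z_{13}=Z_{413}+Z_{134}.
\end{gather*}
The class $Z_{42}$ is invariant and $\varpi_2$ is an invariant root. Hence $\tr\bar\phi(Z_{342})=\phi(\varpi_2)\phi(Z_{42})=0$, and so $2\cR^+=0$. The other four identities give
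\[
Z_{534}-Z_{342}=(\varpi_4-\varpi_2)Z_{34}-(\varpi_4-\varpi_3)Z_{13}.
\]
Thus the invariant class $Z_{534}$ maps to the generator of $\bR^+$.
\end{proof}

\subsection{Simple groups: the answer}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Propositions~\ref{prop:split}, \ref{prop:A} and~\ref{prop:D} cover the split groups and the types ${}^2\mr A$ and ${}^2\mr D$. For ${}^2\mr E_6$ the prime $2$ is covered by Proposition~\ref{prop:E}. At an odd prime $\res$ is injective, and Lemma~\ref{lem:split} applies to $G_K$.

For ${}^3\mr D_4$ and ${}^6\mr D_4$ choose a cubic subextension $L$ of $K/k$. Then $G_L$ has type $\mr D_4$ or ${}^2\mr D_4$, so $\CH^{>0}(G_L)$ is killed by $2$. Therefore $\cR^+$ is killed by $6$.
\end{proof}

\section{Chow ring of a simply connected quasi-split group}

In this part we prove Theorem~\ref{thm:C}. By Theorem~\ref{thm:B}(1) we have $\CH^*(G)=Q_\Gamma(\cA,\varpi)$, where $\cA=\CH^*((G/B)_K)$ and $\varpi$ is the family of fundamental weights. We replace $(\cA,\varpi)$ by $(\cP,g)$, first for one component of the Dynkin diagram and then in general.

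\subsection{A simple group over all intermediate fields}

We keep the notation of Section~\ref{sec:simple}. For a connected diagram $\Gamma$ acts trivially on $\cP$, but it permutes the copies of the repeated relations.

\begin{proposition}\label{prop:table}
Let $G$ be simple and simply connected. There is a homomorphism of graded rings $\cP\to\cA^\Gamma$ that induces isomorphisms $Q_H(\cP,g)\to Q_H(\cA,\varpi)=\CH^*(G_{K^H})$ for all $H\le\Gamma$.
\end{proposition}
\begin{proof}
Since $\phi$ is surjective, it suffices to choose the images of the variables in $\cR$. The ideal $J_H(g)$ is generated by the elements $[H:H_I]\,g_I$. Let $\cP'$ be the quotient of $\cP$ by the single relations, let $r$ run over the repeated relations, and put $p:=|\Omega|$. If $\Omega\neq\emptyset$, then $p\in\{2,3\}$, so $H$ either fixes a point of $\Omega$ or acts transitively. In the transitive case every non-empty proper subset of $\Omega$ has an orbit of size $p$. Therefore
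\[
Q_H(\cP,g)=
\begin{cases}
\cP'/(pr,\ r^p),&\text{if $\Omega\neq\emptyset$ and $H$ acts transitively on it},\\
\cP'/(r),&\text{otherwise}.
\end{cases}
\]
The ring $\cP'/(r)$ is the Chow ring of the split group by \ref{rec:split}. In type $\mr D_n$ this uses the fact that $h(n-1,d)=h(n,d)$ for odd $d\ne n'$, while $h(n-1,n')=n/n'$ and $h(n,n')=2n/n'$. This settles the split case.

\emph{Type ${}^2\mr A$.} The claim is Theorem~\ref{thm:A}(2) with $l=1$.

\emph{Type ${}^2\mr E_6$.} Theorem~\ref{thm:A}(5) and \ref{rec:AG}(d) give $\cR\cong\cP'/(2r,r^2)$. The restriction of $y_3$ is non-zero by Proposition~\ref{prop:E}. The restriction of $y_4$ is non-zero because $y_4$ has order $3$. The restrictions of $y_5$ and $y_9$ vanish for degree reasons. Hence $\res$ induces $\cP'/(r)\cong\bR$.

\emph{Type ${}^2\mr D_n$.} For $n=4$ we send $y_4$ to $0$ and disregard this variable. We use Section~\ref{sec:D}, where now $e=0$ and $2\cR^+=0$. Modulo $2\cA$ we have $c_j\equiv c_1^j$ and $z_i^2\equiv z_{2i}$, so
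\[
w_i^2\equiv z_{2i}+(c_1z_1+w_2)c_1^{2i-2}\equiv w_{2i}+w_2c_1^{2i-2}.
\]
As $\cA$ is torsion free, the outer terms are congruent modulo $2\cA^\Gamma$. Thus $\bar w_i^2=\bar w_{2i}$ for $i\ge2$. For odd $d$ with $3\le d<n$ put $y_d:=\bar w_d$. Then $y_d^{h(n,d)}=0$, and the $\res y_d=\bar\phi(z_d)$ are the standard generators of $\bR$. In particular, the $y_d$ are indecomposable.

If $n$ is odd, choose an indecomposable element $y_n$ of degree $n$, which exists by \ref{rec:AG}(b). After subtracting a polynomial in the previous $y_d$ we may assume $\res y_n=0$. Write $y_n=\phi(a)$. Then $y_n^2=\phi(a\cdot\tau a)=0$ by Lemma~\ref{lem:norm}.

By \ref{rec:AG}(b), the resulting map $\cP'=\cP'/(2r,r^2)\to\cR$ is surjective, and it is bijective by comparison of orders. By construction $\res$ induces $\cP'/(r)\cong\bR$.

\emph{Types ${}^3\mr D_4$ and ${}^6\mr D_4$.} By Theorem~\ref{thm:A}(5), \ref{rec:AG}(d) and the previous cases, $\CH^*(G_{K^H})$ is isomorphic to $\cP'/(3y_4,y_4^3)$ if $H$ is transitive, and to $\cP'/(y_4)$ otherwise. Choose the generators $y_3,y_4$ over $k$. The class $y_3$ stays non-zero over a cubic subextension. By the previous case it stays non-zero over $K$, and so over every $K^H$. If $H$ is transitive, then $[K^H:k]\le2$, so $y_4$ stays non-zero too. The claim follows.
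\end{proof}

\subsection{Products and Weil restrictions}

Let $\Gamma$ act on a finite set $\mathcal S$. A \emph{system} is a family of objects $A_s$, $s\in\mathcal S$, with isomorphisms $\gamma\colon A_s\to A_{\gamma s}$ compatible with the group law. Then $\Gamma$ acts on $\bigotimes_sA_s$. To give a morphism of systems it suffices to give a $\Gamma_s$-equivariant morphism for one $s$ in each orbit.

\begin{lemma}\label{lem:tensor}
Let $(A_s,f_s)$ and $(A'_s,f'_s)$ be systems of graded rings with equivariant families, such that $A_s$ and $A'_s$ are permutation $\Gamma_s$-modules. Let $u_s\colon A_s\to A'_s$ be a morphism of systems of graded rings that induces isomorphisms $Q_H(A_s,f_s)\to Q_H(A'_s,f'_s)$ for all $s$ and all $H\le\Gamma_s$. Then $\bigotimes_su_s$ induces an isomorphism
\[
Q_\Gamma\Bigl(\bigotimes_sA_s,\ \bigsqcup_sf_s\Bigr)\to Q_\Gamma\Bigl(\bigotimes_sA'_s,\ \bigsqcup_sf'_s\Bigr).
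\]
\end{lemma}
\begin{proof}
For a pair $(A,f)$ with index set $\Sigma$ put $N:=\bigoplus_{I\subseteq\Sigma}A\epsilon_I$, where $\gamma\epsilon_I=\epsilon_{\gamma I}$. Let $d_0\colon N\to A$ be the coefficient of $\epsilon_\emptyset$, and define $d_1\colon N\to A$ by $d_1(a\epsilon_I)=af_I$. For $a,a'\in A^H$ the definition of $J_H$ says that
\begin{equation}\label{eq:coeq}
a\equiv a'\bmod J_H(f)\quad\Longleftrightarrow\quad(a,a')=(d_0\beta,d_1\beta)\text{ for some }\beta\in N^H .
\end{equation}
This construction commutes with tensor products: for the pair $(\bigotimes A_s,\bigsqcup f_s)$ it gives $\bigotimes N_s$ with the maps $\bigotimes d_0$ and $\bigotimes d_1$. Each $N_s$ is a permutation $\Gamma_s$-module.

An equivariant map out of a permutation module is defined by choosing, for one basis element in each orbit, an image fixed by its stabilizer. Together with \eqref{eq:coeq} this gives two facts about morphisms of systems of \emph{abelian groups} $A_s\to A'_s$.
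\begin{enumerate}
\item[(i)] A morphism that takes $J_H(f_s)$ into $J_H(f'_s)$ for all $s,H$ lifts to a morphism $N_s\to N'_s$ commuting with $d_0$ and $d_1$. Hence its tensor product over $\mathcal S$ induces an additive map on $Q_\Gamma$.
\item[(ii)] If two such morphisms induce the same maps on all $Q_H$, then they have the form $d_0\theta_s$ and $d_1\theta_s$ for a morphism $\theta_s\colon A_s\to N'_s$. Using $\bigotimes\theta_s$ in \eqref{eq:coeq}, we see that their tensor products induce the same map on $Q_\Gamma$.
\end{enumerate}

Define a morphism $v_s\colon A'_s\to A_s$ of systems of abelian groups as follows. For one basis element $a'$ in each orbit, with stabilizer $H$, choose $v_s(a')\in A_s^H$ such that $u_sv_s(a')\equiv a'$ modulo $J_H(f'_s)$. By \eqref{eq:coeq} there is an equivariant $\theta_s\colon A'_s\to N'_s$ with $d_0\theta_s=u_sv_s$ and $d_1\theta_s=\mr{id}$. So the congruence $u_sv_s(a')\equiv a'$ holds for all $H\le\Gamma_s$ and all $a'\in(A'_s)^H$. Since $u_s$ is bijective on each $Q_H$, it follows that $v_s$ preserves the ideals $J_H$ and induces the inverse maps. By (i) and (ii), $\bigotimes v_s$ induces an inverse of $\bigotimes u_s$ on $Q_\Gamma$.
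\end{proof}

\subsection{Simply connected groups: the answer}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\mathcal S$ be the set of connected components of the Dynkin diagram. Then
\[
(\cA,\varpi)=\Bigl(\bigotimes_s\cA_s,\ \bigsqcup_s\varpi_s\Bigr),\qquad(\cP,g)=\Bigl(\bigotimes_s\cP_s,\ \bigsqcup_sg_s\Bigr).
\]
The Schubert classes and the monomials are permutation bases of $\cA_s$ and $\cP_s$. The component $s$ corresponds to a simple group over $K^{\Gamma_s}$. For $H\le\Gamma_s$ the rings $Q_H$ attached to $s$ depend only on the image of $H$ in the automorphism group of $s$. Thus Proposition~\ref{prop:table} provides maps $\cP_s\to\cA_s$ to which Lemma~\ref{lem:tensor} applies, and
\[
Q_\Gamma(\cP,g)\cong Q_\Gamma(\cA,\varpi)\cong\CH^*(G).
\]

The orbit sums $[\m]$ form a basis of $\cP^\Gamma$. The ideal $J_\Gamma(g)$ is spanned by the transfers from $\Gamma_I$ of the products of $g_I$ with the $\Gamma_I$-orbit sums of monomials $\m'$. Put $\m:=\m_I\m'$. Then $\Gamma_I\cap\Gamma_{\m'}=\Gamma_I\cap\Gamma_\m$, so such a transfer equals
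\[
\tr^\Gamma_{\Gamma_I\cap\Gamma_\m}(a_I\m)=a_I\cdot[\Gamma_\m:\Gamma_\m\cap\Gamma_I]\cdot[\m].
\]
This gives the explicit formula.
\end{proof}

\begin{example}
Let $L/k$ be separable of degree $n$, with Galois closure having group $S_n$, and let $G=R_{L/k}(\mr G_2)$. If $\m$ is not squarefree, take for $I$ all the square relations dividing $\m$; this shows $o(\m)=1$. If $\m$ is a product of $i\ge1$ distinct variables, then $o(\m)=\gcd_{1\le j\le i}2^j\binom ij$. Hence
\[
\CH^{3i}(G)\cong\Z/2^{1+v_2(i)},\qquad1\le i\le n,
\]
and the other groups of positive degree vanish. So the exponent of $\CH^{>0}(G)$ is unbounded as $n$ grows, although it equals $2$ over the splitting field.
\end{example}

\begin{remark}
The same argument applies to $R_{L/k}G_0$ for any split reductive group $G_0$, since its maximal torus is quasi-trivial. One starts from any finite homogeneous presentation of $\CH^*(G_0)$ and regards all its relations as single.
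\end{remark}

\appendix
\section{Recollection of the results used}\label{sec:app}

\subsection{Flag varieties}

\begin{expos}\label{rec:flag}
Let $G$ be quasi-split reductive and split by $K$, and let $X$ be its quotient by a parabolic subgroup. The group $\Gamma$ permutes the Schubert basis of $\CH^*(X_K)$ through its action on the Dynkin diagram. The map $\CH^*(X)\to\CH^*(X_K)^\Gamma$ is bijective \cite[Lemma~2.6.1]{AG}.

The pullback $\CH^*((G/B)_K)\to\CH^*(G_K)$ is surjective, and its kernel is generated by the image of $\X(T)$ \cite{Gro58}. For semisimple $G$ one has $\CH^1(G)=\X(\pi_1(G))^\Gamma$, see \cite[Appendix~A.3]{AG}.

We use Bourbaki's numbering and write $Z_{i_1\dots i_r}$ for the Schubert class of codimension $r$ indexed by $s_{i_1}\cdots s_{i_r}$. Chevalley's formula \cite{Che94} states that $\varpi_iZ_w=\sum\langle\varpi_i,\beta^\vee\rangle Z_{ws_\beta}$. The sum is taken over the positive roots $\beta$ with $\ell(ws_\beta)=\ell(w)+1$.
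\end{expos}

\begin{expos}\label{rec:AD}
Let $\sigma_i$ be the elementary symmetric polynomials. In type $\mr A_{n-1}$ one has $\cA=\Z[x_1,\dots,x_n]/(\sigma_1,\dots,\sigma_n)$, and the diagram automorphism acts by $\tau x_i=-x_{n+1-i}$.

In type $\mr D_n$ the ring $\cA$ is generated by $x_1,\dots,x_n$ and classes $z_i$ of degree $i\ge1$. The defining relations are $z_i=0$ for $i\ge n$ and
\[
2z_i=\sigma_i(x_1,\dots,x_n),\qquad z_i^2+2\sum_{j=1}^{i-1}(-1)^jz_{i-j}z_{i+j}+(-1)^iz_{2i}=0;
\]
see \cite[\S2]{TW74} and \cite[\S86]{EKM08}. The roots are $\pm x_i\pm x_j$. The diagram automorphism $\tau$ fixes $x_1,\dots,x_{n-1}$ and sends $x_n$ to $-x_n$.
\end{expos}

\subsection{Known Chow rings}

\begin{expos}\label{rec:split}
Let $G$ be split and simple. The group $\CH^{>0}(G)$ is finite, and it is a $2$-group in type $\mr D$. By \cite[Theorem~6 and Table~2]{Kac85},
\[
\CH^*(G)/p\cong\FF_p[e_1,\dots,e_s]/\bigl(e_1^{p^{k_1}},\dots,e_s^{p^{k_s}}\bigr),\qquad k_i\ge1,\quad p\nmid\deg e_i .
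\]
If $G$ is simply connected, then $\CH^*(G)$ is the ordinary quotient of the polynomial ring by all the relations in the corresponding row of Table~\ref{tab}. See \cite{Gro58,Ma74}, and \cite[Theorem~1.1]{KN} together with the table following it. In particular, $\CH^{>0}(G)$ then has squarefree exponent. In type $\mr E_6$ the generator $y_3$ is the image of $Z_{542}$. In type $\mr D_n$ the ring is $\Z[z_d]/(2z_d,z_d^{h(n-1,d)})$ with $d$ odd and $3\le d<n$. By \ref{rec:flag} these rings do not depend on the field.
\end{expos}

\begin{expos}\label{rec:AG}
We use the following cases of \cite[Theorem~1]{AG}. Here $\cR=\CH^*(G)$, the degrees are as in Theorem~\ref{thm:A}, and $d$ runs over the odd integers with $3\le d\le n$.
\begin{enumerate}
\item[(a)] In type ${}^2\mr A_{n-1}$, with $\pi_1(G)$ of order $l$, the ring $\cR/2$ is the tensor product of $\FF_2[y_d]/(y_d^2)$ with
\[
\begin{cases}
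\FF_2,&l\text{ odd},\\
\FF_2[e]/(e^{2^{v_2(n)}}),&l\equiv2\pmod4,\\
\FF_2[e,b]/(e^2,b^{2^{v_2(n)-1}}),&4\mid l.
\end{cases}
\]
\item[(b)] For the simply connected group of type ${}^2\mr D_n$ one has $\cR/2\cong\FF_2[y_d]/(y_d^{h(n,d)})$.
\item[(c)] For the adjoint group of type ${}^2\mr D_n$ with $n$ even, $\cR/2$ is generated by one element in each of the degrees $1,2$ and $3,5,\dots,n-1$. If $n\equiv2\pmod4$, then
\[
\cR/2\cong\FF_2[e,b,y_d]/\bigl(e^2,\ b^{h(n,2)},\ y_d^{h(n,d)},\ e\,y_{n/2}^2\bigr).
\]
\item[(d)] For the simply connected groups, $\cR/2$ is $\FF_2[y_3,y_5,y_9]/(y_3^2,y_5^2,y_9^2)$ in type ${}^2\mr E_6$, and $\FF_2[y_3]/(y_3^2)$ in types ${}^3\mr D_4$ and ${}^6\mr D_4$. In all three types $\cR/3\cong\FF_3[y_4]/(y_4^3)$, and $\cR/p=\FF_p$ for $p>3$.
\end{enumerate}
\end{expos}

\subsection{Tori and fields}

\begin{expos}\label{rec:flasque}
A $\Gamma$-lattice $M$ is \emph{flasque} if $\mr{Ext}^1_\Gamma(M,N)=0$ for every permutation lattice $N$. A \emph{flasque resolution} is a sequence \eqref{eq:flasque} with $M$ flasque, and it always exists \cite{CS77}. If the Sylow subgroups of $\Gamma$ are cyclic, then every flasque lattice is invertible \cite{EM75}.

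A variety is \emph{retract rational} if its identity factors rationally through an affine space. The torus $T$ is retract rational if and only if $M$ is invertible \cite[Theorem~3.14]{Sa84}. The same holds for a quasi-split group $G$, which is birational to the product of $T$ and an affine space.

Every torus $T$ has a smooth projective compactification $Z$ \cite{CHS05}. If $\X(S)$ is flasque, then $H^1(Z,S)\to H^1(T,S)$ is surjective \cite[Proposition~9]{CS77}. For $\xi\in H^1(Z,S)$, the assignment $x\mapsto\mr{cor}_{F(x)/F}\,\xi(x)$ defines a homomorphism $\CH_0(Z_F)\to H^1(F,S)$ compatible with field extensions \cite[Proposition~12]{CS77}.
\end{expos}

\begin{expos}\label{rec:pac}
A field is \emph{pseudo algebraically closed} if every geometrically integral variety over it has a rational point. Such a field is infinite. Every field has a regular extension with this property, and the property passes to algebraic extensions, in particular to the perfect closure \cite[Proposition~13.4.6 and Corollary~11.2.5]{FJ08}.
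\end{expos}

\begin{thebibliography}{EKM08}\small
\bibitem[AG]{AG} A.~Ananyevskiy, N.~Geldhauser, \emph{Chow rings of quasi-split geometrically almost simple algebraic groups}, arXiv:2408.09390.
\bibitem[Che94]{Che94} C.~Chevalley, \emph{Sur les d\'ecompositions cellulaires des espaces $G/B$}, Proc. Sympos. Pure Math. 56, Part 1 (1994).
\bibitem[CHS05]{CHS05} J.-L.~Colliot-Th\'el\`ene, D.~Harari, A.~Skorobogatov, \emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. 23 (2005).
\bibitem[CS77]{CS77} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).
\bibitem[Du]{Du} H.~Duan, \emph{Schubert calculus and cohomology of Lie groups. Part II. Compact Lie groups}, arXiv:1502.00410.
\bibitem[DZ]{DZ} H.~Duan, X.~Zhao, \emph{Schubert presentation of the integral cohomology ring of the flag manifolds $G/T$}, arXiv:0801.2444.
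\bibitem[EG98]{EG98} D.~Edidin, W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem[EKM08]{EKM08} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS, 2008.
\bibitem[EM75]{EM75} S.~Endo, T.~Miyata, \emph{On a classification of the function fields of algebraic tori}, Nagoya Math. J. 56 (1975).
\bibitem[FJ08]{FJ08} M.~Fried, M.~Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.
\bibitem[GZ]{GZ} N.~Geldhauser, M.~Zhykhovich, \emph{$J$-invariant of linear algebraic groups of outer type}, arXiv:2205.02884.
\bibitem[Gro58]{Gro58} A.~Grothendieck, \emph{Torsion homologique et sections rationnelles}, S\'eminaire C.~Chevalley, 1958, expos\'e 5.
\bibitem[Kac85]{Kac85} V.~Kac, \emph{Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups}, Invent. Math. 80 (1985).
\bibitem[KN]{KN} S.~Kaji, M.~Nakagawa, \emph{The Chow rings of the algebraic groups $\mr E_6$, $\mr E_7$, and $\mr E_8$}, arXiv:0709.3702.
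\bibitem[Ma74]{Ma74} R.~Marlin, \emph{Anneaux de Chow des groupes alg\'ebriques $\mr{SU}(n)$, $\mr{Sp}(n)$, $\mr{SO}(n)$, $\mr{Spin}(n)$, $\mr G_2$, $\mr F_4$}, C. R. Acad. Sci. Paris S\'er. A 279 (1974).
\bibitem[Sal22]{Sal22} F.~Sala, \emph{On the Chow ring of the classifying stack of algebraic tori}, Doc. Math. 27 (2022).
\bibitem[Sa84]{Sa84} D.~Saltman, \emph{Retract rational fields and cyclic Galois extensions}, Israel J. Math. 47 (1984).
\bibitem[Ta93]{Ta93} D.~Tambara, \emph{On multiplicative transfer}, Comm. Algebra 21 (1993).
\bibitem[TW74]{TW74} H.~Toda, T.~Watanabe, \emph{The integral cohomology ring of $F_4/T$ and $E_6/T$}, J. Math. Kyoto Univ. 14 (1974).
\bibitem[To16]{To16} B.~Totaro, \emph{The motive of a classifying space}, Geom. Topol. 20 (2016).
\end{thebibliography}
\end{document}
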